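# A short proof of the Lin–Yao theorem on intrinsic Riemannian functional principal components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lin and Yao (2019) concerns random curves on a complete Riemannian manifold. It says that the parallel-transported sample covariance operator and its eigenelements converge at rate $n^{-1/2}$. We give a short proof, which includes the central limit theorem for the mean curve. Two triangle inequalities bound the Hessian of the squared distance, with no assumption on curvature and no bound on the data. One exact identity then controls both the mean and the covariance. We take the cut-locus hypothesis in the form in which Lin and Yao use it, and show that with its literal printed form the theorem is false.

## 1. The theorem

Let $M$ be a connected complete Riemannian manifold of dimension $m$, with distance $d$. Let $T\subset\mathbb R$ be compact, with a finite Borel measure $\upsilon$. Let $X,X_1,X_2,\dots$ be i.i.d. random continuous curves $T\to M$. A bar denotes the average over $X_1,\dots,X_n$. Fix $o\in M$ and put

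$$R=1+\sup_t d(o,X(t)),\qquad F(p,t)=\mathbb E\,d^2(p,X(t)),\qquad F_n(p,t)=\frac1n\sum_{i=1}^n d^2(p,X_i(t)).$$

Write $\operatorname{Cut}x\subset M$ for the cut locus of $x$. The hypotheses are:

- **(H1)** $\mathbb ER^2<\infty$.
- **(H2)** For each $t$, the function $F(\cdot,t)$ has a unique minimiser $\mu(t)$.
- **(H3)** For some $\varepsilon>0$, almost surely $d(\mu(t),\operatorname{Cut}X(t))\ge\varepsilon$ for all $t$. That is, $\operatorname{Log}_pX(t)$ is defined whenever $d(p,\mu(t))<\varepsilon$.
- **(H4)** For each $t$, the operator $\Lambda(t)=\mathbb E\operatorname{Hess}_{\mu(t)}\tfrac12d^2(\cdot,X(t))$ is positive definite.

The proof shows that the expectation in (H4) exists.

Let $\hat\mu(t)$ be a measurably chosen minimiser of $F_n(\cdot,t)$. Let $\mathscr T(\mu)$ be the space of $\upsilon$-square-integrable vector fields along $\mu$, with norm $\|\cdot\|$. The covariance operators on $\mathscr T(\mu)$ and $\mathscr T(\hat\mu)$ are

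$$\mathcal C=\mathbb E\,(\operatorname{Log}_\mu X)^{\otimes2},\qquad \hat{\mathcal C}=\frac1n\sum_{i=1}^n(\operatorname{Log}_{\hat\mu}X_i)^{\otimes2}.$$

Their eigenpairs, in decreasing order, are $(\lambda_k,\phi_k)$ and $(\hat\lambda_k,\hat\phi_k)$. Let $\Gamma:\mathscr T(\hat\mu)\to\mathscr T(\mu)$ be the unitary map given by parallel transport along minimising geodesics. Choose signs so that $\langle\Gamma\hat\phi_k,\phi_k\rangle\ge0$, and set

$$\Delta=\|\Gamma\hat{\mathcal C}\Gamma^*-\mathcal C\|_{HS},\qquad \eta_k=\min_{j\le k}(\lambda_j-\lambda_{j+1}),\qquad \hat\eta_k=\min_{j\le k}(\hat\lambda_j-\hat\lambda_{j+1}).$$

By (H3) and part (a) below, these objects are almost surely defined for all large $n$.

**Theorem 1.** *Assume (H1)–(H4).*

**(a)** *The curve $\mu$ is continuous. Almost surely, $\sup_td(\hat\mu(t),\mu(t))\to0$, and $\hat\mu$ is unique and continuous for all large $n$.*

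**(b)** *$\sqrt n\operatorname{Log}_\mu\hat\mu$ converges in law in $\mathscr T(\mu)$ to $N(0,\Lambda^{-1}\mathcal C\Lambda^{-1})$. In particular, $\int d^2(\hat\mu,\mu)\,d\upsilon=O_P(1/n)$.*

**(c)** *If $\mathbb E\|\operatorname{Log}_\mu X\|^4<\infty$, then $\Delta^2=O_P(1/n)$.*

**(d)** *For every $k$,*
$$|\hat\lambda_k-\lambda_k|\le\Delta,\qquad \max(\eta_k,\hat\eta_k)^2\,\|\Gamma\hat\phi_k-\phi_k\|^2\le8\Delta^2 .$$

### Relation to the printed statement

We use the numbering of the arXiv version of Lin and Yao [12]. Their main result, Theorem 7, is contained in (c) and (d). It rests on their Theorem 6 about the mean.

Besides completeness and continuous paths (B.1, B.2), they assume:

- A.1, which is (H2);
- B.3, that $\sup_t\mathbb E\,d^2(o,X(t))<\infty$;
- B.4 and B.5, that $\mu$ is bounded and is a well-separated minimum, uniformly in $t$;
- B.6, which is (H4) uniformly in $t$;
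- B.7, that $\mathbb EL(X)^2<\infty$ and $L(\mu)<\infty$, where $L$ denotes the Lipschitz constant.

These imply (H2) and (H4). They also imply (H1), because $R\le1+d(o,X(t_0))+L(X)\operatorname{diam}T$ for any $t_0\in T$.

Their remaining hypothesis is

- A.2′, that for some $\varepsilon_0>0$, almost surely $d(X(t),\operatorname{Cut}\mu(t))\ge\varepsilon_0$ for all $t$.

Immediately after stating A.2′, they infer that the logarithm of $X(t)$ remains defined at base points close to $\mu(t)$. Their Lemma 10 then differentiates this logarithm on a ball about $\mu(t)$. The property they use is therefore (H3).

The inference is valid for bounded data, and on the spheres, Grassmannians and positive-definite matrix spaces that they consider (Proposition 5). In general it fails, and **with A.2′ in place of (H3), Theorem 7 is false** (Example 6). Theorem 1 gives all of Theorem 7 with this one correction.

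Theorem 6 of [12] makes two further claims: uniform consistency without B.5–B.7, and a root-$n$ rate in the supremum norm. Both are false in their printed generality (Examples 7 and 8). We prove corrected forms in Lemma 3 and Proposition 4. Neither correction adds a hypothesis to Theorem 7. We do not treat the regression applications in [12].

### Previous proofs, and what is new

Linearising the equation for a Fréchet mean is classical [2, 10]. The general central limit theorems in [1, 7] assume integrability and local $L^1$-continuity of the Hessian. On compact manifolds, Hotz, Le and Wood [8] allow mass near the cut locus, and Pal [13] shortens their proof using a general M-estimation theorem. These results concern a single time point.

For curves, Dai and Müller [6] treat compactly supported data on Euclidean submanifolds. Later work on discretely observed curves [5, 15] also assumes compact support, and [5] takes bounds on the Hessian and on the transported logarithm as hypotheses. The only earlier argument I know for unbounded curves on a general manifold is that of [12].

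That argument has three ancillary lemmas. One estimates a Taylor remainder using local frames, a coordinatewise mean value theorem and a lemma of Kendall and Le. The others give a net argument and a localisation. The covariance error is then split into four terms and estimated through the supremum-norm rate of the mean.

The proof here is simpler in three ways.

1. An integrable bound for the Hessian comes from the triangle inequality (Lemma 2). The device is Calabi's barrier trick [4], applied on both sides of the base point.
2. The exact identity (2) handles the mean and the covariance together. No separate remainder lemma is needed.
3. Only the $L^2$ rate of the mean is used. Conditions B.4 and B.5 and the Lipschitz regularity of the paths drop out.

The use of this Hessian bound to prove the theorem, and the counterexamples to the printed rates, are new to my knowledge. The argument for (d) is Bosq's [3, Lemma 4.3], included for completeness. Section 2 contains the whole proof of Theorem 1.

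## 2. Proof of Theorem 1

We use the following textbook facts.

*Geometry* [14, Ch. III]. Closed balls are compact. A geodesic minimises up to its cut point and no further. The relation $x\in\operatorname{Cut}p$ is symmetric and closed. Off this relation $d^2$ is smooth, and the gradient of $\frac12d^2(\cdot,x)$ at $p$ is $-\operatorname{Log}_px$.

*Probability* [11]. In a separable Banach space, $\mathbb E\|Y\|<\infty$ implies the strong law $\bar Y\to\mathbb EY$ almost surely. In a separable Hilbert space, $\mathbb E\|Y\|^2<\infty$ implies the central limit theorem and $\mathbb E\|\bar Y-\mathbb EY\|^2\le\mathbb E\|Y\|^2/n$.

The letter $K$ denotes deterministic constants that may change from line to line.

**Lemma 2.** *Let $S\subset M$ be compact and $\varepsilon>0$. There is $K$ such that*
$$\|\operatorname{Hess}_p\tfrac12d^2(\cdot,x)\|\le K(1+d(p,x))$$
*for all $p\in S$ and $x\in M$ with $d(p,\operatorname{Cut}x)\ge\varepsilon$.*

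*Proof.* Fix $\delta\in(0,\varepsilon)$ below the injectivity radius on $S$. The pairs $(p,y)$ with $p\in S$ and $d(p,y)\le\delta$ form a compact set near which $d^2$ is smooth. This settles the case $\ell:=d(p,x)\le\delta$. It also gives a uniform bound $\|\operatorname{Hess}_pd(\cdot,y)\|\le K_0$ when $d(p,y)=\delta$.

Suppose $\ell>\delta$. Let $\gamma$ be the unit-speed minimising geodesic from $x$ to $p=\gamma(\ell)$, and put $y_\pm=\gamma(\ell\pm\delta)$. Since $\delta<\varepsilon$, the geodesic still minimises up to $y_+$. By the triangle inequality, for every $q\in M$,

$$\ell+\delta-d(q,y_+)\ \le\ d(q,x)\ \le\ \ell-\delta+d(q,y_-).$$

The three functions of $q$ are smooth near $p$ and agree at $p$. Their Hessians at $p$ are therefore ordered in the same way, so $\|\operatorname{Hess}_pd(\cdot,x)\|\le K_0$. For $f=d(\cdot,x)$ we have $\operatorname{Hess}\frac12f^2=df\otimes df+f\operatorname{Hess}f$, which has norm at most $1+K_0\ell$ at $p$. ∎

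**Lemma 3.** *Assume only (H2) and $\sup_t\mathbb E\,d^2(o,X(t))<\infty$. Then $\mu$ is continuous, and $\hat\mu$ is continuous whenever it is unique for every $t$. If also $\mathbb ER<\infty$, then almost surely $\sup_td(\hat\mu(t),\mu(t))\to0$ for every choice of minimisers.*

*Proof.* Let $S$ be compact, and let $G_j\to G$ uniformly on $S\times T$ with $G$ continuous. Passing to the limit in $G_j(p_j,t_j)\le G_j(q,t_j)$ shows:

$(*)$ If $t_j\to t$ and $p_j$ minimises $G_j(\cdot,t_j)$, then every limit point of $(p_j)$ minimises $G(\cdot,t)$.

Put $g(p,t)=d^2(p,X(t))-d^2(o,X(t))$. Then $\mu(t)$ minimises $\mathbb Eg(\cdot,t)$, and $\hat\mu(t)$ minimises $\bar g(\cdot,t)$. The triangle inequality gives
$$|g(p,t)-d^2(o,p)|\le2\,d(o,p)\,d(o,X(t)).$$
Since $g(o,t)=0$, it follows that $d(o,\mu(t))\le2\,\mathbb E\,d(o,X(t))$ and $d(o,\hat\mu(t))\le2\bar R$.

For a closed ball $S$, the variables $g(p,t)$ with $(p,t)\in S\times T$ are bounded in $L^2$, hence uniformly integrable. So $\mathbb Eg$ is continuous. Both continuity claims now follow from $(*)$, with $G_j=G=\mathbb Eg$ or $G_j=G=\bar g$.

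If $\mathbb ER<\infty$, then almost surely all these minimisers eventually lie in the closed ball $S$ of radius $2\mathbb ER+1$ about $o$. The strong law in $C(S\times T)$ gives $\bar g\to\mathbb Eg$ uniformly. By $(*)$, $\hat\mu_{n_j}(t_j)\to\mu(t)$ whenever $n_j\to\infty$ and $t_j\to t$. As $T$ is compact and $\mu$ is continuous, this is uniform convergence. ∎

### The identity

Cut $T$ into finitely many consecutive closed pieces, each mapped by $\mu$ into the domain of a smooth orthonormal frame. Multiply each frame by a constant orthogonal matrix so that consecutive frames match at common endpoints. This gives a continuous orthonormal frame along $\mu$, which is Lipschitz if $\mu$ is. It identifies each $T_{\mu(t)}M$ with $\mathbb R^m$, and $\mathscr T(\mu)$ with the separable Hilbert space $L^2(\upsilon;\mathbb R^m)$.

Fix $r\in(0,\varepsilon/2)$ below the injectivity radius on $\mu(T)$, and let $B=\{v\in\mathbb R^m:|v|\le r\}$. For $v\in B$ put $e_t(v)=\operatorname{Exp}_{\mu(t)}v$. Identify the tangent space at $e_t(v)$ with $\mathbb R^m$ by parallel transport along $s\mapsto e_t(sv)$. Define

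$$Z(t,v)=\operatorname{Log}_{e_t(v)}X(t),\qquad H(t,v)=\operatorname{Hess}_{e_t(v)}\tfrac12d^2(\cdot,X(t)),\qquad Z(t)=Z(t,0).$$

By (H3), $e_t(v)$ is at distance at least $\varepsilon/2$ from $\operatorname{Cut}X(t)$. So $Z$ and $H$ are continuous on $T\times B$, and Lemma 2 gives

$$|Z(t,v)|+\|H(t,v)\|\le KR. \tag{1}$$

The covariant derivative of $p\mapsto\operatorname{Log}_pX(t)$ is minus the Hessian. In a parallel frame, covariant derivatives are ordinary derivatives. The fundamental theorem of calculus therefore gives

$$Z(t,v)=Z(t)-\int_0^1H(t,sv)\,v\,ds. \tag{2}$$

Integrating $\frac{d}{ds}d^2(e_t(sv),X(t))=-2\langle Z(t,sv),v\rangle$ and using (1) and (2), we also get

$$\big|d^2(e_t(v),X(t))-d^2(\mu(t),X(t))+2\langle Z(t),v\rangle\big|\le KR|v|^2. \tag{3}$$

Take expectations in (3). Since $\mu(t)$ minimises $F(\cdot,t)$, the linear term must vanish, so $\mathbb EZ(t)=0$.

### Proof of (a)

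By (1) and the strong law for continuous matrix-valued functions on $T\times B$, almost surely $\bar H\to\mathbb EH$ uniformly. The limit is continuous, and $\mathbb EH(t,0)=\Lambda(t)$ is positive definite, uniformly in $t$ by compactness.

Hence there is $\delta>0$ such that, for all large $n$ and all $t$, the Hessian of $F_n(\cdot,t)$ is positive definite within distance $\delta$ of $\mu(t)$. By Lemma 3, all minimisers eventually lie within $\delta/3$ of $\mu(t)$. A minimising geodesic between two of them stays in the $\delta$-ball, so strict convexity forces them to coincide. Lemma 3 gives the rest of (a).

### Proof of (b)

For large $n$, write $\hat\mu(t)=e_t(\hat v(t))$, so that $\hat v=\operatorname{Log}_\mu\hat\mu$ and $\sup_t|\hat v(t)|\to0$. The gradient of $F_n(\cdot,t)$ vanishes at $\hat\mu(t)$, which says that $\bar Z(t,\hat v(t))=0$. Averaging (2) gives

$$\bar Z(t)=\hat\Lambda(t)\hat v(t),\qquad\text{where}\quad \hat\Lambda(t)=\int_0^1\bar H(t,s\hat v(t))\,ds. \tag{4}$$

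Almost surely $\hat\Lambda\to\Lambda$ uniformly, and hence $\hat\Lambda^{-1}\to\Lambda^{-1}$ uniformly. By (H1) and the central limit theorem, $\sqrt n\bar Z$ converges in law to $N(0,\mathcal C)$ in $L^2$. So $\sqrt n\,\hat v=\Lambda^{-1}\sqrt n\bar Z+o_P(1)$ in $L^2$, which proves (b).

### Proof of (c)

Put $\hat Z_i(t)=Z_i(t,\hat v(t))$. This is the transported field $\Gamma\operatorname{Log}_{\hat\mu}X_i$, so $\Gamma\hat{\mathcal C}\Gamma^*=\frac1n\sum_i\hat Z_i^{\otimes2}$. By (1) and (2),
$$\|\hat Z_i\|+\|Z_i\|\le KR_i,\qquad \|\hat Z_i-Z_i\|\le KR_i\|\hat v\|.$$
Since $\|a^{\otimes2}-b^{\otimes2}\|_{HS}\le(\|a\|+\|b\|)\|a-b\|$, we obtain

$$\Delta\le K\,\overline{R^2}\,\|\hat v\|+\big\|\overline{Z^{\otimes2}}-\mathcal C\big\|_{HS}. \tag{5}$$

The first term is $O_P(n^{-1/2})$ by (H1) and (b). The second has mean square at most $\mathbb E\|Z\|^4/n$.

### Proof of (d)

The operator $\Gamma\hat{\mathcal C}\Gamma^*$ has eigenpairs $(\hat\lambda_k,\psi_k)$, where $\psi_k=\Gamma\hat\phi_k$. The min–max principle gives $|\hat\lambda_k-\lambda_k|\le\Delta$. Hence
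$$(\mathcal C-\lambda_k)\psi_k=(\mathcal C-\Gamma\hat{\mathcal C}\Gamma^*)\psi_k+(\hat\lambda_k-\lambda_k)\psi_k$$
has norm at most $2\Delta$.

On $\phi_k^\perp$, the spectrum of $\mathcal C$ is at distance at least $\eta_k$ from $\lambda_k$. With $\kappa=\langle\psi_k,\phi_k\rangle\in[0,1]$, this gives $\eta_k^2(1-\kappa^2)\le4\Delta^2$. Since $\|\psi_k-\phi_k\|^2=2(1-\kappa)\le2(1-\kappa^2)$, the bound with $\eta_k$ follows. Exchanging the two operators gives the bound with $\hat\eta_k$. This proves Theorem 1. ∎

## 3. The supremum-norm rate of the mean

This rate was not needed above. We include it because it is part of Theorem 6 of [12].

**Proposition 4.** *Assume (H1)–(H4) and B.7. Then $\sup_td^2(\hat\mu(t),\mu(t))=O_P(1/n)$ in each of the following cases:*

1. *$\mathbb ER^{2+\delta}<\infty$ for some $\delta>0$;*
2. *$\upsilon$ is Lebesgue measure on a nondegenerate interval $T$, and the fourth-moment condition of (c) holds;*
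3. *$M$ is simply connected with nonpositive curvature.*

*Proof.* By (4), it suffices to show that $\sup_t|\bar Z(t)|=O_P(n^{-1/2})$. We use a special case of the Jain–Marcus theorem [9]: a centred process $Z$ with $\mathbb E\sup_t|Z(t)|^2<\infty$ satisfies the central limit theorem in $C(T;\mathbb R^m)$ if

$$|Z(s)-Z(t)|\le W|s-t|^\alpha\quad\text{for all }s,t,\qquad\text{with }\alpha\in(0,1],\ \mathbb EW^2<\infty. \tag{6}$$

*Case 1.* Put $u=(1+L(X))|s-t|$. The frame is Lipschitz, so $e_t(v)$ is Lipschitz in $t$, uniformly in $v\in B$. Hence $d^2(e_s(v),X(s))$ and $d^2(e_t(v),X(t))$ differ by at most $KRu$. Comparing (3) at $s$ and at $t$ gives
$$|\langle Z(s)-Z(t),v\rangle|\le KR(u+|v|^2).$$
If $u\le1$, choose $v$ parallel to $Z(s)-Z(t)$ with $|v|=r\sqrt u$. If $u>1$, use (1). In both cases $|Z(s)-Z(t)|\le KRu^\alpha$ for every $\alpha\in(0,\frac12]$. By Hölder's inequality, $W=KR(1+L(X))^\alpha$ is square integrable for small $\alpha$.

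*Case 2.* The function $|Z(t)|=d(\mu(t),X(t))$ is $L'$-Lipschitz, with $L'=1+L(X)+L(\mu)$. Let $Z^*$ be its maximum. Then $|Z|\ge Z^*/2$ on an interval of length at least $\min\{|T|,Z^*/(2L')\}$. Therefore $(Z^*)^3\le K(\|Z\|^3+L'\|Z\|^2)$, which is integrable by Cauchy–Schwarz. So $\mathbb ER^3<\infty$, and case 1 applies.

*Case 3.* Here each map $\operatorname{Log}_p$ is 1-Lipschitz. For $s$ near $t$ we have $\mu(s)=e_t(v)$ with $|v|\le K|s-t|$, and the frame at $\mu(s)$ differs from the transported frame by at most $K|s-t|$. So (1) and (2) give (6) with $\alpha=1$ and $W=K(R+L(X))$. For the remaining pairs $s,t$, use (1). ∎

## 4. The printed hypotheses

**Proposition 5.** *Assume (H1), (H2) and A.2′. Then (H3) holds if $M$ has no cut points, or if $X$ takes its values in a fixed compact set.*

*Proof.* The first case is trivial. In the second, suppose (H3) fails for every $\varepsilon$. By compactness there are $t_j\to t$, $x_j\to x$ and $p_j\to\mu(t)$ with $x_j\in\operatorname{Cut}p_j$ and $d(x_j,\operatorname{Cut}\mu(t_j))\ge\varepsilon_0$. The cut relation is closed, so $x\in\operatorname{Cut}\mu(t)$.

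However, the minimising geodesic from $\mu(t_j)$ to $x_j$ minimises for a further length $\varepsilon_0/2$. So does a subsequential limit of these geodesics. Hence $x\notin\operatorname{Cut}\mu(t)$, a contradiction. ∎

### Example 6: A.2′ does not suffice for Theorem 7 of [12]

Eltzner, Galaz-García, Huckemann and Tuschmann [7] observed that the cut locus of a hyperbolic surface can be unstable. We use this effect to break the covariance rate.

*The manifold.* Let $M=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ with metric $dx^2+\cosh^2x\,d\theta^2$, and let $o=(0,0)$. Its universal cover is the hyperbolic plane $\mathbb H$, where
$$\cosh d_{\mathbb H}=\cosh x\cosh x'\cosh(\theta-\theta')-\sinh x\sinh x'.$$
Nearest lifts are thus those with $|\theta-\theta'|\le\pi$, and $\operatorname{Cut}(x,\theta)$ is the line at angle $\theta+\pi$. In $\mathbb H$, the vector $\operatorname{Log}_o(x,\theta)$ is a positive multiple of $(\tanh x,\sinh\theta)$.

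*The data.* For each level $a\in\{2^{2^k}:k\ge1\}$, put $y_a=(a^3,\pi-a^{-10})\in\mathbb H$. Let $Y$ equal each of $\pm y_a$ with probability $ca^{-14}$. Otherwise let $Y$ be uniform on the circle of radius $1/10$ about $o$.

Let $X(t)$ be the projection of $Y$ to $M$, for all $t\in[0,1]$. Take $\upsilon$ to be a unit point mass. (Lebesgue measure gives the same computation, except that $\mathcal C$ acquires a kernel.) Write $Z=\operatorname{Log}_oY$, $D=|Z|$ and $w=\pi-|\theta(Y)|$. By symmetry, $\mathbb EZ=0$. At level $a$ we have $a^3\le D\le a^3+\pi$. So $\mathbb ED^4<\infty$, and $\mathbb E[D/w]<1/8$ for small $c>0$.

*The hypotheses hold.* Lift $p\in M$ so that $|\theta(p)|\le\pi$. Put $v=\operatorname{Log}_op$ in $\mathbb H$, and $\rho=|v|\ge|\theta(p)|$. The distances $d(p,X)$ and $d_{\mathbb H}(p,Y)$ both lie in $[|D-\rho|,D+\rho]$, and they are equal unless $\rho>w$. Also $d_{\mathbb H}(p,Y)\ge|Z-v|$. Hence

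$$d^2(p,X)\ge|Z-v|^2-4D\rho\,\mathbf 1_{\{\rho>w\}}\ge D^2-2\langle Z,v\rangle+(1-4D/w)\rho^2. \tag{7}$$

Taking expectations gives $F(p)-F(o)\ge\rho^2/2$. So $\mu=o$, and A.1 and B.5 hold. The Hessian at $o$ has eigenvalues $1$ and $D\coth D$, so B.6 holds. The distance $\ell$ from $\pm y_a$ to $\operatorname{Cut}o$ satisfies $\sinh\ell=\cosh(a^3)\sinh(a^{-10})\ge1$, so A.2′ holds. The $2\times2$ matrix $\mathcal C$ has a positive off-diagonal entry, so its eigenvalues are simple. The other hypotheses are immediate.

*The conclusion fails.* Averaging (7) over the sample gives $d(o,\hat\mu)\le4|\bar Z|=O_P(n^{-1/2})$ for large $n$. Now take $n=a^{18}$ and let $a\to\infty$ through the levels. The following events have probability tending to one.

- The sample contains no level above $a$, since the expected number of such points is $O(a^{18-28})$. Each of $\pm y_a$ occurs at least $ca^4/2$ times.
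- $|\theta(\hat\mu)|<a^{-5}$, since $n^{-1/2}=a^{-9}$. Sample points other than $\pm y_a$ have $w\ge a^{-5}$, so they remain the lifts nearest to $\hat\mu$.
- $|\theta(\hat\mu)|>a^{-10}$. Otherwise every $Y_i$ is a nearest lift. Since $d\le d_{\mathbb H}$, the point $\hat\mu$ is then also the sample mean of the $Y_i$ in $\mathbb H$. By Theorem 1(b) in $\mathbb H$, $\sqrt n$ times the $\theta$-coordinate of that mean has a nondegenerate normal limit. As $\sqrt n\,a^{-10}\to0$, this case has probability tending to zero.

So exactly one of $\pm y_a$ changes its nearest lift. By symmetry, say that $y_a$ is replaced by $y_a'=y_a-(0,2\pi)$, and that it occurs $N$ times. The estimate behind (5), applied in $\mathbb H$, moves the base point from $\hat\mu$ to $o$ at a cost of $O_P(n^{-1/2})$. Therefore

$$\Gamma\hat{\mathcal C}\Gamma^*-\mathcal C=\frac Nn\Big[(\operatorname{Log}_oy_a')^{\otimes2}-(\operatorname{Log}_oy_a)^{\otimes2}\Big]+O_P(n^{-1/2}).$$

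The two vectors have length at least $a^3$, and their directions tend to those of $(1,-\sinh\pi)$ and $(1,\sinh\pi)$. Hence, for some $c'>0$ and with probability tending to one,
$$\Delta\ge c'a^{-14}a^6=c'n^{-4/9}.$$
Thus $\Delta^2$ is not $O_P(1/n)$. ∎

### Example 7: uniform consistency needs more than B.1–B.4

Let $M=\mathbb R$. Choose continuous functions $f_k:[0,1]\to[0,1]$ with disjoint supports and maximum $1$. Let $X=\pm kf_k$ with a fair sign and with probability proportional to $k^{-2}$. Then $\mu=0$ and $\sup_t\mathbb EX(t)^2<\infty$, but $\mathbb E\|X\|_\infty=\infty$.

Almost sure uniform convergence of $\bar X$ would force $\|X_n\|_\infty/n\to0$. This contradicts the second Borel–Cantelli lemma. So the condition $\mathbb ER<\infty$ in Lemma 3 cannot be dropped. ∎

### Example 8: the supremum-norm rate needs more than B.7

Give the plane the metric $dx^2+h(x)^2d\theta^2$ in polar coordinates about $o$. Choose $h$ smooth with
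$$h(x)=x\ \text{ on }[0,1],\qquad h\ge1\ \text{ on }[1,\infty),\qquad h(4^k)=1\ \text{ for }k\ge1,\qquad \int_1^\infty h^{-2}<\infty.$$

For small $\varepsilon$, every $p$ with $d(o,p)\le\varepsilon$ has empty cut locus. This is a case of a criterion of Tanaka [16], and can be checked directly. Index the geodesics from $p$ by the angle $\psi$ at which they leave the flat unit disc. Their Clairaut constants $b(\psi)$ satisfy $b,b'=O(\varepsilon)$. Outside the disc they move outward, and reach radius $x$ at the angle
$$\psi+\int_1^x b\,h^{-1}(h^2-b^2)^{-1/2}.$$
The $\psi$-derivative of this angle is $1+b'\int_1^xh(h^2-b^2)^{-3/2}=1+O(\varepsilon)$, uniformly in $x$. So geodesics from $p$ never meet again, and all of them minimise.

Let $T=[0,2\pi]$, and let $\Theta$ be a uniform angle. With probability $ck^{-2}16^{-k}$ let $X(t)=(4^k,\Theta+4^kt)$. Otherwise let $X\equiv o$. Put $D=d(o,X(t))$ and $Z=\operatorname{Log}_oX$. Then $L(X)\le D$, $\mathbb ED^2<\infty$ and $\mathbb EZ=0$.

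When $D>0$, for all $v$ we have
$$d^2(\operatorname{Exp}_ov,X(t))\ge D^2-2\langle Z(t),v\rangle-KD|v|^2,$$
with $K$ independent of $c$. This follows from Lemma 2 and Taylor's formula for $|v|\le\varepsilon/2$, and from the triangle inequality otherwise. Hence
$$F(\operatorname{Exp}_ov,t)-F(o,t)\ge\big(\mathbb P(D=0)-K\,\mathbb ED\big)|v|^2.$$
Lemma 2 likewise gives $\Lambda(t)\succeq(\mathbb P(D=0)-K\,\mathbb ED)I$. For small $c$, therefore, $\mu\equiv o$, and A.1, A.2′, B.1–B.7 and (H1)–(H4) all hold.

In complex notation, $\sqrt n\bar Z(t)=\sum_kz_{nk}e^{i4^kt}$, a finite sum. By the multivariate central limit theorem, the finite-dimensional laws of $(z_{nk})_k$ converge to those of $(\sqrt c\,g_k/k)_k$, where the $g_k$ are independent standard complex Gaussians. Since $\sum_k|g_k|/k=\infty$ almost surely, $\sum_k|z_{nk}|\to\infty$ in probability.

Sidon's inequality [17, Ch. VI, §6] states that $\sum_k|z_k|\le K\sup_t|\sum_kz_ke^{i4^kt}|$. Together with (4), it gives $\sqrt n\sup_td(\hat\mu(t),\mu(t))\to\infty$ in probability. So one cannot take $\delta=0$ in case 1 of Proposition 4. ∎
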